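\documentclass[11pt]{amsproc}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=red,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\setlist{noitemsep}

\title[Amenable groups of perturbed translations]{On amenable groups of perturbed translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

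\begin{abstract}
We prove that a separable Hausdorff topological group $G$ is amenable if and only if its left translations are uniformly approximable by permutations of $G$ that generate an amenable discrete group, which may moreover be taken to act freely. This strengthens a theorem of Schneider and Thom, which provides an amenable action in place of an amenable group. Without separability the same holds for every countable set of translations, while an example of cardinality $\aleph_{2}$ shows that it can fail for the set of all translations. As an application, every amenable Hausdorff topological group is tiled by topological F\o lner sets of bounded size.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The simplest reason for a topological group to be amenable is that it has a dense subgroup which is amenable as a discrete group. This reason is not always available. By the Tits alternative it is absent for the compact group $\SO(3)$, and a pro-discrete example, found with the help of Agol, is described in~\cite[Section~6]{ST18}. The purpose of this paper is to show that amenability of a separable topological group is nevertheless always accounted for by an amenable discrete group, provided that one looks for it among the permutations of $G$ rather than inside $G$.

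Our starting point is the work of Schneider and Thom~\cite{ST18}. They characterized amenability of a Hausdorff topological group $G$ by a F\o lner condition phrased in terms of matchings. From this they deduced that $G$ is amenable if and only if, for every identity neighbourhood $U$, there is a map $\alpha \colon G \to \Sym(G)$ with
\[
	\alpha(g)(x) \in Ugx \qquad (g,x \in G)
\]
such that the group $\Gamma(\alpha)$ generated by the image of $\alpha$ preserves a mean on the set $G$. For precompact $G$ they showed that $\Gamma(\alpha)$ can be made finite. In general their theorem says little about $\Gamma(\alpha)$ itself, because groups that are far from amenable can have faithful amenable, and even hyperfinite, actions~\cite{GM07,AE11}. Later work has characterized amenability by the Liouville property~\cite{ST20} and extended the F\o lner criterion to unbounded metrics~\cite{Ros25}, but we are not aware of a strengthening of the approximation theorem.

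We prove that \emph{the group $\Gamma(\alpha)$ itself can be chosen amenable}, and in addition countable and acting freely, whenever $G$ is amenable and $\omega$-narrow, for instance separable or $\sigma$-compact (Theorem~\ref{theorem:main}). If $G$ is second-countable, one group serves for all $U$. Thus a Polish group is amenable precisely when its left translations lie in the uniform closure of a countable amenable group acting freely on it. For an arbitrary amenable Hausdorff group, the theorem applies to any countable set of translations. Results about discrete amenable groups can then be transported to $G$. For example, the F\o lner sets of~\cite{ST18} can be chosen so as to partition $G$ into pieces of bounded size (Corollary~\ref{corollary:tilings}).

It is natural to expect that $\Gamma(\alpha)$ can be made amenable without any hypothesis on the size of $G$. This is false. We exhibit an amenable group of cardinality $\aleph_{2}$, with a bi-invariant metric, for which no sufficiently small perturbation generates an amenable group (Theorem~\ref{theorem:counterexample}). We do not know what happens for groups of cardinality $\aleph_{1}$.

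The main theorem can also be read as a statement about the cocycle $(\gamma,x) \mapsto \gamma(x)x^{-1}$. Every amenable second-countable locally compact group is known to be the target of an ergodic cocycle over an action of $\mathbb{Z}$~\cite{GS85}, and bounded ergodic cocycles have been constructed for special targets~\cite{AW17,Dan19}. Here the values on generators are confined, at every point, to prescribed open sets. In exchange, the acting group depends on $G$.

We obtain this group as a direct limit of subgroups of wreath products of free groups with finite symmetric groups. The approximating groups need not be amenable, but they have better and better F\o lner sets; see~\cite{OOS09} for other amenable limits of non-amenable groups. The difficulty is that the relations making up a F\o lner set in a group must hold at every point of $G$, whereas a topological F\o lner set supplies relations at a few points only. We overcome it by surgery on finite labelled graphs. The ingredients taken from elsewhere are the F\o lner criterion of~\cite{ST18}, the completion of finite graphs to coverings as in~\cite{Sta83}, and the amenability of the groups of eventual translations introduced by Houghton~\cite{Hou78}.

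Section~\ref{section:graphs} translates topological F\o lner sets into the language of labelled graphs. Section~\ref{section:barriers} contains the main combinatorial step (Proposition~\ref{proposition:barrier}), which is used in Section~\ref{section:models} to build the approximating groups (Theorem~\ref{theorem:models}). We pass to the limit and draw consequences in Section~\ref{section:perturbed}, and present the counterexample in Section~\ref{section:counterexample}.

\section{Labelled graphs and topological F\o lner sets}\label{section:graphs}

This section fixes notation and records two lemmas on finite graphs.

For a topological group $G$, we write $\mathscr{U}_{e}(G)$ for the set of identity neighbourhoods and $\lambda_{g}$ for the left translation by $g \in G$. We call $G$ \emph{amenable} if there is a left-invariant mean on its bounded right-uniformly continuous functions. Groups for which no topology is specified, in particular permutation groups, are regarded as discrete. For finite $E,F \subseteq G$ and $U \in \mathscr{U}_{e}(G)$, let $\mu(E,F,U)$ be the largest size of a set $D \subseteq E$ admitting an injection $f \colon D \to F$ with $f(x) \in Ux$ for all $x \in D$.

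\begin{thm}[{\cite[Theorem~4.5]{ST18}}]\label{theorem:folner}
A Hausdorff topological group $G$ is amenable if and only if, for all $\theta \in (0,1)$, all finite $E \subseteq G$ and all $U \in \mathscr{U}_{e}(G)$, some finite non-empty $F \subseteq G$ satisfies $\mu(F,gF,U) \geq \theta |F|$ for each $g \in E$.
\end{thm}

Let $S$ be a finite set and $F_{S}$ the free group over $S$. An \emph{$S$-graph} is a set $Z$ together with an injective partial map $z \mapsto sz$ from $Z$ to $Z$ for each $s \in S$. The inverse partial map is written $z \mapsto s^{-1}z$. A pair $(z,s) \in Z \times S$ for which $sz$ is defined is an \emph{edge}, with tail $z$, head $sz$ and label $s$. A subgraph may omit both vertices and edges. The $F_{S}$-sets are the $S$-graphs in which all the partial maps are permutations. In particular, every quotient group of $F_{S}$ is an $S$-graph under left multiplication. Every finite $S$-graph can be \emph{completed} to an $F_{S}$-set by adding edges only.

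A \emph{word} is a finite, not necessarily reduced, string over $S \cup S^{-1}$. A word $w$ is \emph{readable at} $z \in Z$ if its letters can be applied to $z$ one after another, from right to left. It then traces a path from $z$ to a vertex $wz$. We denote by $\mathscr{L}(Z)$ the set of words readable at some vertex of $Z$. This set is closed under taking formal inverses and consecutive subwords.

A \emph{morphism} of $S$-graphs is a map $q \colon Z \to \Phi$ such that $sq(z)$ is defined and equal to $q(sz)$ whenever $sz$ is defined. It is a \emph{covering} if, for all $z \in Z$, every word readable at $q(z)$ is readable at $z$. In that case the words $w$ with $wp = p$ induce a group of permutations of the fibre $q^{-1}(p)$, called the \emph{monodromy group}. For connected $\Phi$, its isomorphism type does not depend on $p \in \Phi$.

The \emph{defect} of a finite non-empty $S$-graph $\Phi$ is
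\[
	\dft(\Phi) \defeq \frac{|\{ (p,s) \in \Phi \times S \mid sp \text{ is undefined} \}|}{|\Phi|} .
\]
It is a weighted average of the defects of the connected components, so some component has defect at most $\dft(\Phi)$.

\begin{definition}
Let $O = (O_{s})_{s \in S}$ be a family of non-empty open subsets of a topological group $G$. An \emph{$O$-potential} on an $S$-graph $Z$ is a map $\psi \colon Z \to G$ such that $\psi(sz) \in O_{s}\psi(z)$ for every edge $(z,s)$.
\end{definition}

Potentials can be pulled back along morphisms, and they can be multiplied on the right by constants.

\begin{lem}\label{lemma:folner.graph}
Let $G$ be an amenable Hausdorff topological group, let $O = (O_{s})_{s \in S}$ be a finite family of non-empty open subsets of $G$, and let $\epsilon > 0$. Then some finite quotient group $C$ of $F_{S}$ has a connected subgraph $T$ with $\dft(T) < \epsilon$ that admits an $O$-potential.
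\end{lem}

\begin{proof}
Pick $g_{s} \in O_{s}$ and $U \in \mathscr{U}_{e}(G)$ such that $U^{-1}g_{s} \subseteq O_{s}$ for all $s \in S$, and pick $\theta \in (0,1)$ with $|S|(1-\theta) < \epsilon$. Theorem~\ref{theorem:folner} provides a finite non-empty set $F \subseteq G$, subsets $D_{s} \subseteq F$ with $|D_{s}| \geq \theta|F|$, and injections $f_{s} \colon D_{s} \to g_{s}F$ with $f_{s}(x) \in Ux$. Make $F$ an $S$-graph by letting $s$ send $g_{s}^{-1}f_{s}(x)$ to $x$, for $x \in D_{s}$. Then $\dft(F) < \epsilon$, and the inclusion $F \to G$ is an $O$-potential.

Complete $F$ to an $F_{S}$-set and let $C$ be the image of $F_{S}$ in $\Sym(F)$. For $y \in F$, let $T_{y}$ be the subgraph of $C$ that has all the vertices, and those edges $(\gamma,s)$ for which $(\gamma y,s)$ was an edge of $F$ before completion. Then $\gamma \mapsto \gamma y$ is an $O$-potential on $T_{y}$. Since each $\gamma$ permutes $F$, the average of $\dft(T_{y})$ over $y \in F$ equals the original defect of $F$. Hence some component of some $T_{y}$ has defect less than $\epsilon$.
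\end{proof}

The second lemma says that a covering with amenable monodromy can be trivialized at an arbitrarily small cost in defect.

\begin{lem}\label{lemma:monodromy}
Let $\Phi$ be a finite connected $S$-graph with $\dft(\Phi) < \epsilon$, and let $q \colon Z \to \Phi$ be a covering with amenable monodromy group. Then there are a finite connected $S$-graph $\Phi'$ with $\dft(\Phi') < \epsilon$ and a morphism $f \colon \Phi' \to \Phi$ with the following property: whenever $p \in \Phi'$ and $z \in Z$ satisfy $f(p) = q(z)$, some morphism $\Phi' \to Z$ sends $p$ to $z$.
\end{lem}

\begin{proof}
Let $\Omega$ be a fibre and $A \leq \Sym(\Omega)$ the monodromy group. Lifting a spanning tree of $\Phi$, we may identify $Z$ with $\Phi \times \Omega$ in such a way that
\[
	s(p,\omega) = (sp, m(p,s)\omega), \qquad m(p,s) \in A ,
\]
for every edge $(p,s)$ of $\Phi$. Given a finite non-empty set $E \subseteq A$, make $\Phi \times E$ an $S$-graph by putting $s(p,a) \defeq (sp,m(p,s)a)$ whenever $sp$ is defined and $m(p,s)a \in E$. Then
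\[
	\dft(\Phi \times E) \leq \dft(\Phi) + \frac{1}{|\Phi|}\sum_{(p,s) \text{ edge}} \frac{|m(p,s)E \setminus E|}{|E|} ,
\]
which is less than $\epsilon$ for a suitable F\o lner set $E$ of $A$. Let $\Phi'$ be a component of $\Phi \times E$ with defect less than $\epsilon$, and let $f$ be the projection. For each $\omega \in \Omega$, the map $(p,a) \mapsto (p,a\omega)$ is a morphism $\Phi' \to Z$. For fixed $(p,a)$, its value runs through the whole fibre over $p$ as $\omega$ varies.
\end{proof}

\section{Barriers for F\o lner graphs}\label{section:barriers}

We now construct a graph $\Phi$ of small defect together with a finite graph $B$ that acts as a barrier for it: starting from certain vertices of $B$, no word in $\mathscr{L}(\Phi)$, however long, runs into a missing edge. Call an edge a \emph{bridge} if every path from its tail to its head uses it.

\begin{prop}\label{proposition:barrier}
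Let $G$ be an amenable Hausdorff topological group, let $O = (O_{s})_{s \in S}$ be a finite family of non-empty open subsets of $G$, and let $\epsilon > 0$. There are a finite connected $S$-graph $\Phi$ with $\dft(\Phi) < \epsilon$, a finite $S$-graph $B$ admitting an $O$-potential, and vertices $b_{s} \in B$ such that, for every $s \in S$,
\begin{enumerate}
	\item[$(1)$] $(b_{s},s)$ is a bridge of $B$,
	\item[$(2)$] every word in $\mathscr{L}(\Phi)$ is readable in $B$ both at $b_{s}$ and at $sb_{s}$.
\end{enumerate}
\end{prop}

The two graphs will be modified in turn. The process terminates because $\Phi$ always maps to one fixed finite graph $T$, and a single step takes care of all vertices of $\Phi$ above a given vertex of $T$.

\begin{proof}
Take $T \subseteq C$ as in Lemma~\ref{lemma:folner.graph}. Let $B_{0}$ be the $S$-graph consisting of pairwise disjoint edges $(b_{s},s)$, $s \in S$, on $2|S|$ vertices. Call a quadruple $(\Phi,\sigma,B,\tau)$ \emph{admissible} if
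\begin{enumerate}
	\item[$\bullet$] $\Phi$ is a finite connected $S$-graph with $\dft(\Phi) < \epsilon$,
	\item[$\bullet$] $B$ is a finite $S$-graph that contains $B_{0}$ and admits an $O$-potential, and the edges of $B_{0}$ are bridges of $B$,
	\item[$\bullet$] $\sigma \colon \Phi \to T$ and $\tau \colon B \to C$ are morphisms.
\end{enumerate}
An example is $(T,\id,B_{0},\tau)$, where $\tau$ sends $b_{s}$ to the identity and $sb_{s}$ to the image of $s$ in $C$. We say that an admissible quadruple \emph{absorbs} a pair of vertices $(t,b) \in T \times B_{0}$ if every word readable at some vertex of $\sigma^{-1}(t)$ is readable in $B$ at $b$.

\medskip
\textit{Claim.} Given an admissible quadruple $(\Phi,\sigma,B,\tau)$ and a pair $(t,b) \in T \times B_{0}$, there is an admissible quadruple $(\Phi',\sigma \circ f,B',\tau')$ absorbing $(t,b)$, where $f \colon \Phi' \to \Phi$ is a morphism and $B$ is a subgraph of $B'$.

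\medskip
The new quadruple absorbs every pair absorbed by the old one, since a word readable at $p \in \Phi'$ is readable at $f(p)$. Finitely many applications of the claim therefore produce a quadruple absorbing all of $T \times B_{0}$, and this proves the proposition.

\medskip
\textit{Proof of the claim.} Right multiplication by $t^{-1}\tau(b)$ is an automorphism of the $S$-graph $C$. Let $T'$ be the image of $T$ under it. Then $T'$ has an $O$-potential $\chi$, and
\[
	\sigma' \colon \Phi \to T', \quad p \mapsto \sigma(p)t^{-1}\tau(b)
\]
is a morphism sending $\sigma^{-1}(t)$ to $\tau(b)$.

Call $(z,a) \in B \times (S \cup S^{-1})$ a \emph{loose end} if $v \defeq \tau(z)$ belongs to $T'$ and $av$ is defined in $T'$, but $az$ is undefined in $B$. For each of the finitely many loose ends we attach a separate \emph{ray} to $B$, as follows. Take disjoint copies $T' \times \{ n \}$, $n \geq 1$, of the graph $T'$. Delete from each copy the edge traversed by the letter $a$ at $v$, and put instead
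\[
	az \defeq (av,1), \qquad a(v,n) \defeq (av,n+1) \quad (n \geq 1) .
\]
The result is an $S$-graph $B^{+} \supseteq B$, and $\tau$ extends to a morphism $B^{+} \to C$ by $\tau(u,n) \defeq u$. Each ray is joined to the rest of $B^{+}$ by a single edge, so the edges of $B_{0}$ are bridges of $B^{+}$. Any $O$-potential on $B$ extends to $B^{+}$. Indeed, along a ray we use $(u,n) \mapsto \chi(u)h_{n}$, choosing $h_{1},h_{2},\ldots \in G$ successively so as to satisfy the condition on the one edge that joins the $n$-th copy to its predecessor (to $B$, if $n=1$).

By construction, if $z \in B^{+}$ and $\tau(z) \in T'$, then every letter, and hence every word, that is readable at $\tau(z)$ in $T'$ is readable at $z$. Consequently,
\[
	Z \defeq \{ (p,z) \in \Phi \times B^{+} \mid \sigma'(p) = \tau(z) \} ,
\]
with $s(p,z) \defeq (sp,sz)$ whenever $sp$ is defined, is a covering of $\Phi$.

We check that its monodromy group $A$ is amenable. Fix $p \in \Phi$ and put $u \defeq \sigma'(p)$. The fibre over $p$ may be identified with $\tau^{-1}(u)$. It consists of finitely many vertices of $B$ and of the vertices $(u,n)$, $n \geq 1$, on each ray. A word $w$ with $wp=p$ traces a closed path in $T'$ at $u$. On a given ray we have $w(u,n) = (u,n+k)$ for all $n$ exceeding the length of $w$, where $k$ is the signed number of times that this closed path crosses the deleted edge. Recording $k$ for each ray defines a homomorphism from $A$ to an abelian group. Its kernel consists of finitely supported permutations and is thus locally finite. Hence $A$ is amenable.

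Apply Lemma~\ref{lemma:monodromy} to obtain $f \colon \Phi' \to \Phi$. If $p \in \Phi'$ and $\sigma(f(p)) = t$, then $(f(p),b) \in Z$. Composing a morphism given by that lemma with the projection $Z \to B^{+}$, we get a morphism $\ell_{p} \colon \Phi' \to B^{+}$ with $\ell_{p}(p) = b$. Let $B'$ be the finite subgraph of $B^{+}$ induced on the union of $B$ and the images of these $\ell_{p}$, and let $\tau'$ be the restriction of $\tau$. Then $(\Phi',\sigma \circ f,B',\tau')$ is admissible and absorbs $(t,b)$.
\end{proof}

\section{Finite models and almost invariant measures}\label{section:models}

In this section the barriers are used to turn topological F\o lner sets into almost invariant measures on certain quotients of free groups. We work with cocycles that take values in a free group, because relations that hold for such a cocycle survive later perturbations.

Given groups $K$, $H$ and a $K$-set $X$, a map $c \colon K \times X \to H$ is a \emph{cocycle} if $c(vw,x) = c(v,wx)c(w,x)$ for all $v,w \in K$ and $x \in X$. For $K = F_{S}$, every map $S \times X \to H$ extends uniquely to a cocycle.

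\begin{definition}
Let $O = (O_{s})_{s \in S}$ be a finite family of non-empty open subsets of a topological group $G$. An \emph{$O$-model} $M = (X,H,c,\pi)$ consists of a finite non-empty $F_{S}$-set $X$, a free group $H$ of finite rank, a cocycle $c \colon F_{S} \times X \to H$, and a homomorphism $\pi \colon H \to G$ such that
\[
	\pi(c(s,x)) \in O_{s} \qquad (s \in S, \, x \in X) .
\]
We put
\[
	N(M) \defeq \{ w \in F_{S} \mid wx = x \text{ and } c(w,x) = e \text{ for all } x \in X \}, \qquad \Gamma(M) \defeq F_{S}/N(M) .
\]
\end{definition}

Here $N(M)$ is the kernel of the action $w(x,h) \defeq (wx,c(w,x)h)$ on $X \times H$. So $\Gamma(M)$ embeds into $H^{X} \rtimes \Sym(X)$ and is residually finite.

Call a homomorphism $\vartheta \colon F_{S} \to \Delta$ \emph{$\epsilon$-amenable} if there is a finitely supported probability measure $\nu$ on $\Delta$ with $\Vert \vartheta(s)\nu - \nu \Vert_{1} \leq \epsilon$ for all $s \in S$. A quotient of $F_{S}$ is \emph{$\epsilon$-amenable} if the quotient map is.

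\begin{remark}\label{remark:quotients}
If $\vartheta \colon F_{S} \to \Delta$ is $\epsilon$-amenable and $N$ is a normal subgroup of $F_{S}$ containing $\ker \vartheta$, then $F_{S}/N$ is $\epsilon$-amenable. Indeed, a choice of right coset representatives gives $F_{S}$-equivariant maps $\Delta \to \vartheta(F_{S}) \to F_{S}/N$, along which $\nu$ can be pushed forward.
\end{remark}

\begin{thm}\label{theorem:models}
Let $G$ be an amenable Hausdorff topological group, let $O = (O_{s})_{s \in S}$ be a finite family of non-empty open subsets of $G$, and let $\epsilon > 0$. There is an $O$-model $M$ such that $\Gamma(M)$ is $\epsilon$-amenable.
\end{thm}

\begin{proof}
Take $\Phi$, $B$ and $(b_{s})_{s \in S}$ as in Proposition~\ref{proposition:barrier}, with $\dft(\Phi) < \epsilon/2$, and let $\psi$ be an $O$-potential on $B$.

We first place many copies of $B$ inside a finite $F_{S}$-set that almost has a potential. Complete $B$ to an $F_{S}$-set, and let $R$ be the set of added edges. For $r = (b,s) \in R$, put $O'_{r} \defeq \psi(sb)^{-1}O_{s}\psi(b)$. By Lemma~\ref{lemma:folner.graph}, there is a finite $R$-graph $Y$ with $\dft(Y) < 1$ and an $O'$-potential $\chi$. Complete $Y$ to an $F_{R}$-set, which takes fewer than $|Y|$ new edges. Let $F_{S}$ act on $B \times Y$ by
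\[
	s(b,y) \defeq \begin{cases} (sb,ry) & \text{if } r = (b,s) \in R, \\ (sb,y) & \text{otherwise,} \end{cases}
\]
and put $\Psi(b,y) \defeq \psi(b)\chi(y)$. Call the edge $((b,y),s)$ \emph{faulty} if $r = (b,s) \in R$ and $(y,r)$ is one of the edges added to $Y$. Every edge $(x,s)$ that is not faulty satisfies
\begin{equation}\label{equation:potential}
	\Psi(sx) \in O_{s}\Psi(x) .
\end{equation}
This is clear if $(b,s) \notin R$, and otherwise it follows from $\psi(sb)\chi(ry) \in \psi(sb)O'_{r}\chi(y) = O_{s}\psi(b)\chi(y)$. In the rest of the proof, $B$ again denotes the graph before completion.

Next we give each faulty edge its own barrier. There are fewer than $|Y|$ faulty edges, so we can assign pairwise distinct elements $y_{1},\ldots,y_{m} \in Y$ to them. Suppose that the $k$-th faulty edge leads from $x_{k}$ to $x_{k}'$ and has label $s_{k}$. The edge from $z_{k} \defeq (b_{s_{k}},y_{k})$ to $z_{k}' \defeq (s_{k}b_{s_{k}},y_{k})$ has the same label and is not faulty. We exchange the heads of these two edges, redefining
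\[
	s_{k}x_{k} \defeq z_{k}', \qquad s_{k}z_{k} \defeq x_{k}' \qquad (1 \leq k \leq m) .
\]
The $2m$ edges involved are distinct, so we obtain a new $F_{S}$-set $X$ on the vertex set $B \times Y$. Call the $2m$ new edges \emph{special}. Their ends at $z_{k}'$ and $z_{k}$ are \emph{inner}, and their ends at $x_{k}$ and $x_{k}'$ are \emph{outer}. A traversal of a special edge is \emph{inward} if it goes from the outer to the inner end, and \emph{outward} otherwise. All non-special edges of $X$ satisfy~\eqref{equation:potential}.

\medskip
\textit{Claim.} Consider a path in $X$ traced by a word in $\mathscr{L}(\Phi)$, and list its traversals of special edges in order. Apart from possibly the first and the last entry, this list splits into consecutive pairs, each consisting of two opposite traversals of one edge.

\medskip
\textit{Proof of the claim.} Consider an inward traversal, arriving at $(b,y_{k})$, where $b \in \{ b_{s_{k}}, s_{k}b_{s_{k}} \}$. The remainder of the path is traced by a word in $\mathscr{L}(\Phi)$. By Proposition~\ref{proposition:barrier}(2), this word also traces a path in $B$ starting at $b$. With the exception of the bridge $(b_{s_{k}},s_{k})$, every edge of $B$ is present in $B \times \{ y_{k} \}$ as a non-special edge of $X$. Hence the two paths correspond to each other until the one in $B$ first uses this bridge. If that never happens, our inward traversal is the last entry of the list. If it does happen, then the path in $B$ is at $b$ at that moment, since it cannot have reached the other end of the bridge. The path in $X$ then leaves $(b,y_{k})$ along the special edge by which it arrived.

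So every inward traversal is either last in the list or followed by the outward traversal of the same edge. Applying this to the reversed path, we see that every outward traversal is either first in the list or preceded by the inward traversal of the same edge. The claim follows.

\medskip
Let $H$ be the free group on letters $\xi_{x}$ for $x \in X$ and $\zeta_{x,s}$ for the special edges $(x,s)$. Put $\zeta_{x,s} \defeq e$ for all other edges, and define a cocycle by
\[
	c(s,x) \defeq \xi_{sx}\,\zeta_{x,s}\,\xi_{x}^{-1} \qquad (s \in S, \, x \in X) .
\]
Define $\pi \colon H \to G$ by $\pi(\xi_{x}) \defeq \Psi(x)$ and by choosing $\pi(\zeta_{x,s}) \in \Psi(sx)^{-1}O_{s}\Psi(x)$ for special $(x,s)$. In view of~\eqref{equation:potential}, $M \defeq (X,H,c,\pi)$ is an $O$-model.

By the claim, $c(w,x)$ has length at most $4$ in $H$ for all $w \in \mathscr{L}(\Phi)$ and $x \in X$. Thus $\mathscr{L}(\Phi)$ has finite image in $\Gamma(M)$. It follows that the covering $\Phi \times \Gamma(M) \to \Phi$, with $s(p,\gamma) \defeq (sp,s\gamma)$ whenever $sp$ is defined, has finite monodromy group. Lemma~\ref{lemma:monodromy} gives a finite $S$-graph $\Phi'$ with $\dft(\Phi') < \epsilon/2$ and a morphism $\Phi' \to \Gamma(M)$. The image $\nu$ of the uniform probability measure on $\Phi'$ satisfies $\Vert s\nu - \nu \Vert_{1} \leq 2\dft(\Phi') < \epsilon$ for all $s \in S$.
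\end{proof}

To iterate Theorem~\ref{theorem:models}, we need to improve a given model while keeping its relations and finitely many of its values. A \emph{pointed} model is a model $M = (X,H,c,\pi)$ with a distinguished point $x_{0} \in X$. It determines an $O$-potential
\[
	\phi_{M} \colon F_{S} \to G, \quad w \mapsto \pi(c(w,x_{0})) ,
\]
which is constant on the cosets of $N(M)$ and satisfies $\phi_{M}(e) = e$.

\begin{lem}\label{lemma:refinement}
Let $G$ be a non-discrete amenable Hausdorff topological group, let $M$ be a pointed $O$-model, and let $\epsilon > 0$. Let $D \subseteq D'$ be finite subsets of $F_{S}$ such that $e \in D$, the map $\phi_{M}$ is injective on $D$, and the elements of $D'$ are pairwise distinct modulo $N(M)$. Then there is a pointed $O$-model $M'$ such that
\begin{enumerate}
	\item[$(1)$] $\phi_{M'}$ agrees with $\phi_{M}$ on $D$ and is injective on $D'$,
	\item[$(2)$] $N(M) \subseteq N(M')$,
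	\item[$(3)$] $\Gamma(M')$ is $\epsilon$-amenable.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M = (X,H,c,\pi)$, with base point $x_{0}$, and $H = F_{R}$. As the sets $O_{s}$ are open, there is a symmetric $V \in \mathscr{U}_{e}(G)$ with
\begin{equation}\label{equation:room}
	V^{3}\pi(c(s,x))V^{2} \subseteq O_{s} \qquad (s \in S, \, x \in X) .
\end{equation}
Let $L \geq 1$ bound the lengths of the elements of the finite set
\[
	K \defeq \{ c(w,x) \mid w \in S \cup D', \, x \in X \} \subseteq H .
\]
Choose open neighbourhoods $O'_{r}$ of the points $\pi(r)$, $r \in R$, so small that
\[
	(O'_{r_{1}})^{\pm 1} \cdots (O'_{r_{n}})^{\pm 1} \subseteq V\pi(h)
\]
whenever $h \in K$ has the reduced form $r_{1}^{\pm 1} \cdots r_{n}^{\pm 1}$, with corresponding signs. By Theorem~\ref{theorem:models}, there is an $O'$-model $M_{1} = (Y,H_{1},d,\pi_{1})$ such that the quotient $\Delta \defeq \Gamma(M_{1})$ of $H$ is $\eta$-amenable, where $\eta \defeq \epsilon/(L|X|)$. The cocycle identity gives
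\begin{equation}\label{equation:close}
	\pi_{1}(d(h,y)) \in V\pi(h) \qquad (h \in K, \, y \in Y) .
\end{equation}

Fix $y_{0} \in Y$. By residual finiteness, $\Gamma(M)$ has a finite quotient $Q$ such that the natural map $F_{S} \to Q$, $w \mapsto \bar{w}$, is injective on $D'$. Since non-empty open subsets of $G$ are infinite, $\phi_{M}\vert_{D}$ extends to an injection $\psi \colon D' \to G$ with $\psi(w) \in V\phi_{M}(w)$ for all $w \in D'$.

Put $X' \defeq X \times Y \times Q$, with base point $(x_{0},y_{0},e)$, and let $H'$ be the free product of $H_{1}$ with the free group on new letters $\zeta_{q}$, $q \in Q$. Define an action of $F_{S}$ on $X'$ and a cocycle by
\[
	w(x,y,q) \defeq (wx,\, c(w,x)y,\, \bar{w}q), \qquad c'(w,(x,y,q)) \defeq \zeta_{\bar{w}q}\, d(c(w,x),y)\, \zeta_{q}^{-1} .
\]
Extend $\pi_{1}$ to a homomorphism $\pi' \colon H' \to G$ by
\[
	\pi'(\zeta_{\bar{w}}) \defeq \psi(w)\,\pi_{1}(d(c(w,x_{0}),y_{0}))^{-1} \qquad (w \in D')
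\]
and $\pi'(\zeta_{q}) \defeq e$ for the remaining $q$. By~\eqref{equation:close}, all $\pi'(\zeta_{q})$ lie in $V^{2}$. Hence~\eqref{equation:room} and~\eqref{equation:close} show that $M' \defeq (X',H',c',\pi')$ is an $O$-model. Since $\psi(e) = e$, we have $\pi'(\zeta_{e}) = e$, and therefore $\phi_{M'}\vert_{D'} = \psi$. This proves~(1).

Let $\Delta^{X} \rtimes \Sym(X)$ be realized as the group of permutations $(x,\delta) \mapsto (\kappa x, f(x)\delta)$ of $X \times \Delta$, where $f \in \Delta^{X}$ and $\kappa \in \Sym(X)$. The action $w(x,\delta) \defeq (wx,c(w,x)\delta)$ and the map $w \mapsto \bar{w}$ together define a homomorphism
\[
	\vartheta \colon F_{S} \to (\Delta^{X} \rtimes \Sym(X)) \times Q .
\]
Clearly $N(M) \subseteq \ker \vartheta$. If $w \in \ker \vartheta$, then $\bar{w} = e$, and for all $x \in X$ we have $wx=x$ and $c(w,x) \in N(M_{1})$. So $w \in N(M')$. This proves~(2).

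Let $\nu$ witness the $\eta$-amenability of $\Delta$, so that $\Vert h\nu - \nu \Vert_{1} \leq L\eta$ for $h \in K$. Let $\nu'$ be the product of $\nu^{\otimes X}$ and the uniform probability measures on $\Sym(X)$ and $Q$. Left multiplication by $\vartheta(s)$ sends $(f,\kappa,q)$ to $(f',s\kappa,\bar{s}q)$, where $f'(x) = c(s,\kappa x)f(x)$. Hence
\[
	\Vert \vartheta(s)\nu' - \nu' \Vert_{1} \leq \sum_{x \in X} \Vert c(s,x)\nu - \nu \Vert_{1} \leq |X|L\eta = \epsilon \qquad (s \in S) .
\]
As $\ker \vartheta \subseteq N(M')$, Remark~\ref{remark:quotients} yields~(3).
\end{proof}

\section{Perturbed translations generating amenable groups}\label{section:perturbed}

We come to the main result and its consequences. Following~\cite{ST18}, for a topological group $G$ and $U \in \mathscr{U}_{e}(G)$ we put
\[
	\mathscr{N}_{G}(U) \defeq \{ \alpha \colon G \to \Sym(G) \mid \alpha(g)(x) \in Ugx \text{ for all } g,x \in G \} ,
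\]
and we write $\Gamma(\alpha)$ for the subgroup of $\Sym(G)$ generated by the image of $\alpha$. An action on a set $X$ is \emph{amenable} if it preserves a mean on $\ell^{\infty}(X)$. The result to be strengthened reads as follows.

\begin{thm}[{\cite[Theorem~5.3]{ST18}}]\label{theorem:actions}
A Hausdorff topological group $G$ is amenable if and only if each of the sets $\mathscr{N}_{G}(U)$, $U \in \mathscr{U}_{e}(G)$, contains a map $\alpha$ for which $\Gamma(\alpha)$ acts amenably on $G$.
\end{thm}

A permutation group is \emph{semi-regular} if it acts freely. A topological group $G$ is \emph{$\omega$-narrow} if, for every $U \in \mathscr{U}_{e}(G)$, there is a countable set $C \subseteq G$ with $G = UC$. Separable groups and $\sigma$-compact groups are $\omega$-narrow.

\begin{thm}\label{theorem:main}
For a Hausdorff topological group $G$, the following two statements are equivalent.
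\begin{enumerate}
	\item[$(1)$] $G$ is amenable.
	\item[$(2)$] For every sequence $(W_{n})_{n \geq 1}$ of non-empty open subsets of $G$, there are a countable, amenable, semi-regular subgroup $\Gamma \leq \Sym(G)$ and elements $\gamma_{n} \in \Gamma$ such that
	\[
		\forall n \geq 1 \ \forall x \in G \colon \quad \gamma_{n}(x) \in W_{n}x .
	\]
\end{enumerate}
If $G$ is $\omega$-narrow, they are also equivalent to the following.
\begin{enumerate}
	\item[$(3)$] For every $U \in \mathscr{U}_{e}(G)$, there is $\alpha \in \mathscr{N}_{G}(U)$ such that the group $\Gamma(\alpha)$ is countable, amenable and semi-regular.
\end{enumerate}
If $G$ is second-countable, they are also equivalent to the following.
\begin{enumerate}
	\item[$(4)$] There is a countable, amenable, semi-regular subgroup $\Gamma \leq \Sym(G)$ such that, for every $U \in \mathscr{U}_{e}(G)$, some $\alpha \in \mathscr{N}_{G}(U)$ takes all its values in $\Gamma$.
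\end{enumerate}
\end{thm}

The substance lies in the implication from~(1) to~(2). We shall construct $\Gamma$ together with a potential that maps it bijectively onto a countable subgroup of $G$, and then copy the regular action of $\Gamma$ to each coset of that subgroup.

\begin{proof}
(1)$\Longrightarrow$(2). If $G$ is discrete, pick $g_{n} \in W_{n}$ and let $\Gamma$ be generated by the translations $\gamma_{n} \defeq \lambda_{g_{n}}$. So suppose that $G$ is not discrete.

We construct finite sets $S_{0} \subseteq S_{1} \subseteq \ldots$, non-empty open sets $O_{s} \subseteq G$ for $s \in \bigcup_{k} S_{k}$, pointed $(O_{s})_{s \in S_{k}}$-models $M_{k}$, and finite sets $D_{k} \subseteq F_{S_{k}}$. Writing $N_{k} \defeq N(M_{k})$, $\phi_{k} \defeq \phi_{M_{k}}$ and $P_{k} \defeq \phi_{k}(D_{k})$, we require for all $k \geq 1$ that
\begin{enumerate}
	\item[(i)] $S_{k}$ contains a letter $s_{k}$ with $O_{s_{k}} = W_{k}$,
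	\item[(ii)] $N_{k-1} \subseteq N_{k}$, and $\Gamma(M_{k})$ is $\frac{1}{k}$-amenable,
	\item[(iii)] $D_{k-1} \subseteq D_{k}$, and $\phi_{k}$ is injective on $D_{k}$ and agrees with $\phi_{k-1}$ on $D_{k-1}$,
	\item[(iv)] $D_{k}N_{k}$ contains all elements of $F_{S_{k}}$ of length at most $k$,
	\item[(v)] $P_{k-1}P_{k-1}^{-1} \subseteq P_{k}$.
\end{enumerate}
Start with $S_{0} \defeq \emptyset$, $D_{0} \defeq \{ e \}$, and the model with one point and trivial $H$.

Suppose that $M_{k-1} = (X,H,c,\pi)$ has been constructed, and put $E \defeq P_{k-1}P_{k-1}^{-1} \setminus P_{k-1}$. Obtain $S_{k}$ from $S_{k-1}$ by adding a letter $s_{k}$ with $O_{s_{k}} \defeq W_{k}$ and, for each $g \in E$, a letter $u_{g}$ with $O_{u_{g}} \defeq G$. Let each new letter $s$ act trivially on $X$, adjoin a new free generator $\zeta_{s}$ to $H$, and put $c(s,x) \defeq \zeta_{s}$ for all $x \in X$. Extend $\pi$ so that $\pi(\zeta_{s_{k}}) \in W_{k}$ and $\pi(\zeta_{u_{g}}) = g$. This gives a pointed $(O_{s})_{s \in S_{k}}$-model $M$ such that $N_{k-1} \subseteq N(M)$, the map $\phi_{M}$ extends $\phi_{k-1}$, and $\phi_{M}(u_{g}) = g$.

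In particular, $\phi_{M}$ is injective on $D \defeq D_{k-1} \cup \{ u_{g} \mid g \in E \}$, so the elements of $D$ are pairwise distinct modulo $N(M)$. Enlarge $D$ to a finite set $D_{k}$ whose elements are pairwise distinct modulo $N(M)$ and such that $D_{k}N(M)$ contains all elements of length at most $k$. Lemma~\ref{lemma:refinement}, applied to $M$, $D \subseteq D_{k}$ and $\epsilon = \frac{1}{k}$, provides a model $M_{k}$ satisfying (i)--(v).

Let $S \defeq \bigcup_{k} S_{k}$, and let $F_{S} = \bigcup_{k} F_{S_{k}}$ be the free group over this countable set. By~(ii), $N \defeq \bigcup_{k} N_{k}$ is a normal subgroup of $F_{S}$. Put $\Gamma \defeq F_{S}/N$. Pushing measures forward along $\Gamma(M_{k}) \to \Gamma$, we obtain finitely supported probability measures $\nu_{k}$ on $\Gamma$ with $\Vert s\nu_{k} - \nu_{k} \Vert_{1} \to 0$ for every $s \in S$. Any weak-$*$ cluster point of this sequence is an invariant mean, so $\Gamma$ is amenable.

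By~(iii) and~(v), $\Lambda \defeq \bigcup_{k} P_{k}$ is a subgroup of $G$. Every $w \in F_{S}$ lies in $dN_{j}$ for some $j$ and some $d \in D_{j}$, by~(iv). For $k \geq j$ we then have $\phi_{k}(w) = \phi_{k}(d) = \phi_{j}(d)$. Thus the maps $\phi_{k}$ stabilize pointwise, and their limit induces a surjection $\phi \colon \Gamma \to \Lambda$. This map is injective, because any two elements of $\Gamma$ have representatives in a common $D_{k}$. Since each $\phi_{k}$ is a potential,
\begin{equation}\label{equation:limit}
	\phi(s\delta) \in O_{s}\phi(\delta) \qquad (s \in S, \, \delta \in \Gamma) .
\end{equation}

Choose a set $Z$ of representatives for the right cosets of $\Lambda$ in $G$. Every element of $G$ is uniquely of the form $\phi(\delta)z$ with $\delta \in \Gamma$ and $z \in Z$, so
\[
	\gamma(\phi(\delta)z) \defeq \phi(\gamma\delta)z
\]
defines a free action of $\Gamma$ on $G$. By~(i) and~\eqref{equation:limit}, the elements $\gamma_{n} \defeq s_{n}N$ satisfy $\gamma_{n}(x) \in W_{n}x$ for all $x \in G$.

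(2)$\Longrightarrow$(1). Let $E \subseteq G$ be finite, $U \in \mathscr{U}_{e}(G)$ and $\theta \in (0,1)$. By~(2), there is a countable amenable semi-regular $\Gamma \leq \Sym(G)$ with elements $\gamma_{g}$, $g \in E$, such that $\gamma_{g}(x) \in U^{-1}gx$ for all $x \in G$. As in the proof of~\cite[Theorem~5.3]{ST18}, the injection $x \mapsto g\gamma_{g}^{-1}(x)$ shows that
\begin{equation}\label{equation:matching}
	\mu(F,gF,U) \geq |F \cap \gamma_{g}(F)| \qquad (g \in E)
\end{equation}
for every finite $F \subseteq G$. Taking for $F$ the image of a suitable F\o lner set of $\Gamma$ under an orbit map, we obtain the condition in Theorem~\ref{theorem:folner}.

(2)$\Longrightarrow$(3), for $\omega$-narrow $G$. Choose an open $V \in \mathscr{U}_{e}(G)$ with $V^{2} \subseteq U$ and a sequence $(g_{n})_{n \geq 1}$ with $G = \bigcup_{n} V^{-1}g_{n}$. Apply~(2) with $W_{n} \defeq Vg_{n}$. For $g \in G$, pick $n$ with $g_{n} \in Vg$ and put $\alpha(g) \defeq \gamma_{n}$. Then $\alpha \in \mathscr{N}_{G}(U)$ and $\Gamma(\alpha) \leq \Gamma$.

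(2)$\Longrightarrow$(4), for second-countable $G$. Apply~(2) to a base $(W_{n})_{n \geq 1}$ of the topology. Given $U$ and $g$, pick $n$ with $W_{n} \subseteq Ug$ and put $\alpha(g) \defeq \gamma_{n}$.

Finally, each of~(3) and~(4) implies~(1) by Theorem~\ref{theorem:actions}, since amenable groups act amenably.
\end{proof}

\begin{remark}
Without any size restriction on an amenable Hausdorff group $G$, statement~(2) yields, for every countable $C \subseteq G$ and every $U \in \mathscr{U}_{e}(G)$, a map $\alpha \in \mathscr{N}_{G}(U)$ such that $\alpha(C)$ generates an amenable semi-regular group. It suffices to put $\alpha(g) \defeq \lambda_{g}$ for $g \notin C$.

The class of amenable groups in Theorem~\ref{theorem:main} cannot be narrowed to, say, the elementary amenable ones. Indeed, let $A$ be any countable discrete amenable group, $G \defeq A \times \mathbb{R}$ and $U \defeq \{ e \} \times \mathbb{R}$. For $\alpha \in \mathscr{N}_{G}(U)$, the action of $\Gamma(\alpha)$ on the cosets of $U$ defines a homomorphism of $\Gamma(\alpha)$ onto $A$.
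\end{remark}

Since the approximating actions are free, combinatorial results about discrete amenable groups carry over to $G$. We illustrate this with the tiling theorem of Downarowicz, Huczek and Zhang~\cite{DHZ19}. It asserts that, for every countable amenable group $\Gamma$, every finite $K \subseteq \Gamma$ and every $\theta \in (0,1)$, the set $\Gamma$ can be partitioned into right translates of finitely many finite sets $A$, each satisfying $|A \cap \gamma A| \geq \theta|A|$ for all $\gamma \in K$. We obtain the following sharpening of Theorem~\ref{theorem:folner}.

\begin{cor}\label{corollary:tilings}
A Hausdorff topological group $G$ is amenable if and only if, for all $\theta \in (0,1)$, all finite $E \subseteq G$ and all $U \in \mathscr{U}_{e}(G)$, there is a partition $\mathscr{P}$ of $G$ into finite sets of bounded cardinality such that
\[
	\forall F \in \mathscr{P} \ \forall g \in E \colon \quad \mu(F,gF,U) \geq \theta|F| .
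\]
\end{cor}

\begin{proof}
Sufficiency follows from Theorem~\ref{theorem:folner}. For necessity, take $\Gamma$ and $(\gamma_{g})_{g \in E}$ as in the proof of (2)$\Longrightarrow$(1) above. Tile $\Gamma$ with respect to $\{ \gamma_{g} \mid g \in E \}$ and $\theta$, copy this tiling to every $\Gamma$-orbit in $G$, and apply~\eqref{equation:matching}.
\end{proof}

Applied to automorphism groups, Theorem~\ref{theorem:main} gives a statement about graphs.

\begin{cor}
Let $\mathscr{G}$ be a connected simple graph of finite degree $d$ with a vertex-transitive group $G$ of automorphisms that is amenable in the topology of pointwise convergence. Then there are an amenable group $\Gamma = \langle \gamma_{1},\ldots,\gamma_{d} \rangle$ and a map $f$ from $\Gamma$ onto the vertex set of $\mathscr{G}$ such that, for every $\gamma \in \Gamma$, the neighbours of $f(\gamma)$ are precisely $f(\gamma_{1}\gamma),\ldots,f(\gamma_{d}\gamma)$.
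\end{cor}

\begin{proof}
Let $o$ be a vertex with neighbours $o_{1},\ldots,o_{d}$. Apply Theorem~\ref{theorem:main}(2) to the non-empty open sets $W_{i} \defeq \{ g \in G \mid g^{-1}o = o_{i} \}$, let $\Gamma$ be generated by $\gamma_{1},\ldots,\gamma_{d}$, and put $f(\gamma) \defeq \gamma(e)^{-1}o$. Then $f(\gamma_{i}\gamma) = \gamma(e)^{-1}o_{i}$, as required. Surjectivity follows from connectedness.
\end{proof}

\section{A non-separable counterexample}\label{section:counterexample}

We finish by showing that the hypothesis attached to statement~(3) of Theorem~\ref{theorem:main} cannot be omitted. For the group constructed below, every small perturbation with the property in Theorem~\ref{theorem:actions} generates a group with free subgroups. The counting argument is the one underlying Kuratowski's characterization of the alephs~\cite{Kur51}.

\begin{thm}\label{theorem:counterexample}
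There are an amenable topological group $G$ of cardinality $\aleph_{2}$, whose topology comes from a bi-invariant metric, and some $U \in \mathscr{U}_{e}(G)$ with the following property: if $\alpha \in \mathscr{N}_{G}(U)$ and $\Gamma(\alpha)$ acts amenably on $G$, then $\Gamma(\alpha)$ contains a free group of rank two. In particular, $\Gamma(\alpha)$ is non-amenable for every $\alpha \in \mathscr{N}_{G}(U)$.
\end{thm}

\begin{proof}
Let $K \leq \SO(3)$ be a free group with basis $\{ a,b \}$, and let $d_{K}$ be the bi-invariant metric on $K$ given by the operator norm. Take sets $I$ and $J$ with $|I| = \aleph_{1}$ and $|J| = \aleph_{2}$. For $i \in I$, let $a_{i} \in K^{I \times J}$ be equal to $a$ on $\{ i \} \times J$ and to $e$ elsewhere. For $j \in J$, let $b_{j} \in K^{I \times J}$ be equal to $b$ on $I \times \{ j \}$ and to $e$ elsewhere. Let $N$ be the normal subgroup of finitely supported elements of $K^{I \times J}$, and let $G$ be generated by $N$ and all $a_{i}$ and $b_{j}$. Then $|G| = \aleph_{2}$. We equip $G$ with the bi-invariant metric
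\[
	d(g,h) \defeq \min \Bigl\{ 1, \ \sum\nolimits_{p \in I \times J} d_{K}(g(p),h(p)) \Bigr\}
\]
and put $U \defeq \{ g \in G \mid d(g,e) < 1 \}$.

By~\cite[Theorem~4.2]{Ric67}, amenability of a topological group is equivalent to the existence of a fixed point for each of its continuous affine actions on a non-empty compact convex subset of a locally convex space. Consider such an action of $G$. The group $N$ is the directed union of the subgroups $K^{A}$, with $A \subseteq I \times J$ finite. These are dense in the compact groups $\SO(3)^{A}$ and hence amenable. By compactness, the set of $N$-fixed points is non-empty. It is also compact, convex and $G$-invariant. The supports of any two distinct elements among the $a_{i}$ and $b_{j}$ meet in at most one point, so $G/N$ is abelian. The Markov--Kakutani theorem now gives a $G$-fixed point. Thus $G$ is amenable.

Let $\alpha \in \mathscr{N}_{G}(U)$, and let $\mathfrak{m}$ be a $\Gamma(\alpha)$-invariant mean on $\ell^{\infty}(G)$. For $p \in I \times J$, let $\rho_{p} \colon G \to K$ be the evaluation at $p$. For $g \in G$, put
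\[
	\delta_{g}(p) \defeq \mathfrak{m}\bigl( x \mapsto d_{K}(\rho_{p}(\alpha(g)(x)), \, \rho_{p}(gx)) \bigr) .
\]
Since $d(\alpha(g)(x),gx) < 1$ for all $x$, the sum of $\delta_{g}$ over any finite set is at most $1$. So each $\delta_{g}$ has countable support. As $|I| = \aleph_{1} < |J|$, there is $j \in J$ with $\delta_{a_{i}}(i,j) = 0$ for all $i \in I$. As $I$ is uncountable, there is then $i \in I$ with $\delta_{b_{j}}(i,j) = 0$. Fix this pair and write $\rho \defeq \rho_{(i,j)}$.

Let $K \to \Gamma(\alpha)$, $w \mapsto w^{\ast}$, be the homomorphism with $a^{\ast} = \alpha(a_{i})$ and $b^{\ast} = \alpha(b_{j})$. For $w \in K$, define $f_{w} \in \ell^{\infty}(G)$ by
\[
	f_{w}(x) \defeq d_{K}(\rho(w^{\ast}(x)), \, w\rho(x)) \qquad (x \in G) .
\]
The triangle inequality and the invariance of $d_{K}$ give
\[
	0 \leq f_{vw} \leq f_{v} \circ w^{\ast} + f_{w}, \qquad f_{w^{-1}} \circ w^{\ast} = f_{w} \qquad (v,w \in K) .
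\]
Since $\mathfrak{m}$ is invariant, $\{ w \in K \mid \mathfrak{m}(f_{w}) = 0 \}$ is a subgroup of $K$. By the choice of $(i,j)$ it contains $a$ and $b$, so it equals $K$. If $w^{\ast} = \id_{G}$, then $f_{w}$ is the constant function $d_{K}(e,w)$, whence $w = e$. Therefore $K$ embeds into $\Gamma(\alpha)$.

If $\Gamma(\alpha)$ were amenable for some $\alpha \in \mathscr{N}_{G}(U)$, it would act amenably on $G$ and so contain a copy of $K$, which is impossible.
\end{proof}

\begin{remark}
Statement~(2) of Theorem~\ref{theorem:main} holds for countable families of open sets in every amenable Hausdorff group, and Theorem~\ref{theorem:counterexample} shows that it can fail for families of size $\aleph_{2}$. Our arguments do not decide the case of $\aleph_{1}$ open sets.
\end{remark}

\end{document}
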